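# A short proof that there may be a unique Q-point and $2^{\mathfrak c}$ near-coherence classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halbeisen, Horvath and Shelah proved that it is consistent that there is exactly one Q-point up to isomorphism while there are $2^{\mathfrak c}$ near-coherence classes of ultrafilters. We give a short direct proof in the same model. It shows more: every rapid filter has the unique Q-point as a finite-to-one image. The near-coherence classes are counted without the Banakh–Blass theorem.

## 1. Introduction

All filters are proper filters on $\omega$ containing the cofinite sets. We identify $n$ with $\{0,\dots,n-1\}$, write $\subseteq^*$ for inclusion modulo a finite set, and enumerate an infinite $x\subseteq\omega$ as $x(0)<x(1)<\cdots$. For $f:\omega\to\omega$ and a filter $F$, let $f(F)=\{Y: f^{-1}[Y]\in F\}$.

Ultrafilters $E,E'$ are *isomorphic* if $f(E)=E'$ for some permutation $f$. They are *nearly coherent* if $f(E)=f(E')$ for some finite-to-one $f$; this is an equivalence relation [4].

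An ultrafilter is a *Q-point* if, for every partition of $\omega$ into finite intervals, it contains a set meeting each interval at most once. A filter is *rapid* if, for every infinite $x\subseteq\omega$, it contains a set $A$ with $|A\cap x(i)|\le i$ for all $i$. Q-points are rapid: use the intervals $[x(i),x(i+1))$ and delete the points below $x(0)$.

**Theorem.** Every model of ZFC + CH has a forcing extension containing a selective ultrafilter $U$ such that:

1. For every rapid filter $F$ there is a nondecreasing finite-to-one $f$ with $f(F)=U$.
2. Up to isomorphism, $U$ is the only Q-point.
3. There are $2^{\mathfrak c}$ near-coherence classes of ultrafilters.

### Previous work

Miller [10] proved that there may be no Q-points. Mildenberger's model with exactly two near-coherence classes [9] has a unique Q-point, as observed in [8]. Parts 2 and 3 together are the main theorem of Halbeisen, Horvath and Shelah [8]. Halbeisen, Horvath and Özalp [7] used the same method to obtain any finite number of Q-points.

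The proof in [8] reflects a hypothetical second Q-point to an intermediate model. It prepares a name using pure decision and two ultrafilter games, analyses that name with finite approximations to an elementary submodel, and applies a separation lemma for non-isomorphic Q-points. Part 3 is deduced from a theorem of Banakh and Blass [2].

There is related work on unrestricted Mathias forcing. Improving a result of Shelah and Spinas [14], Pawlikowski and Stadnicki [11] showed that, after Mathias forcing followed by a forcing with the Laver property, every "$V$-q-point" is isomorphic to the ultrafilter induced by the Mathias real. Weltsch [15, Theorem 2.11] recently gave a short proof of the one-step case. His argument yields the conclusion of Lemma 1 below for unrestricted Mathias forcing, and his Theorem 3.1 applies the same method to the restricted forcing. The method uses one fusion to decide initial segments of a name by pure decision, a second fusion to make the decided sets converge, a case distinction, and a final thinning to alternate elements.

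### What is new

The model and the use of the Laver property come from [8]. The rest of the proof is simplified in three ways.

- **The name needs no preparation.** To a stem $s$ we attach the set of *all* numbers that *some* condition with stem $s$ forces into the named set. These sets are automatically finite, and the required function is read off from them. This proof of Lemma 1 replaces items 2.4–2.8 of [8]. It also avoids the pure decision, convergence argument, case distinction and final thinning of [15].
- **No ultrafilter is reflected.** Lemma 1 concerns a single set, so pressing down replaces the reflection lemma [8, Lemma 2.2]. The argument gives part 1, which strengthens the uniqueness statement of [8].
- **The classes are exhibited directly.** One density argument replaces the appeal to cardinal characteristics and to [2].

Asking what can be forced with a given stem is a familiar device from Prikry-type forcing and rank arguments (compare [3]). Step 2 below is the usual amalgamation step of such arguments. In Section 5, the idea of parametrizing near-coherence classes by arbitrary ultrafilters follows [2].

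## 2. Standard facts and the model

An ultrafilter $U$ is *selective* (or Ramsey) if for all sets $Y_m\in U$ ($m\in\omega$) there is $X\in U$ such that
$$n\in Y_m\quad\text{whenever } m<n \text{ are both in } X.$$
We say that $X$ *diagonalizes* the sets $Y_m$. A selective ultrafilter is a Q-point: let $Y_m$ be the union of the intervals after the one containing $m$. Under CH, every infinite subset of $\omega$ belongs to a selective ultrafilter.

The forcing $\mathbb M_U$ consists of the pairs $(s,X)$ with $s\subseteq\omega$ finite, $X\in U$ and $\max s<\min X$, where $\max\emptyset=-1$. We call $s$ the *stem*. The order is
$$(t,Y)\le(s,X)\iff s\subseteq t,\quad t\setminus s\subseteq X,\quad Y\subseteq X.$$
Finitely many conditions with the same stem have a common extension with that stem, so $\mathbb M_U$ is ccc and hence proper. The generic real $\eta$ is the union of the stems in the generic filter. It is infinite, and $\eta\subseteq^*X$ for all $X\in U$.

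An extension $N\supseteq M$ has the *Laver property over $M$* if the following holds. Whenever $\langle K_i:i\in\omega\rangle\in M$ is a sequence of finite sets and $g\in N$ satisfies $g(i)\in K_i$ for all $i$, there is $\langle S_i:i\in\omega\rangle\in M$ with $g(i)\in S_i\subseteq K_i$ and $|S_i|\le 2^i$ for all $i$.

We quote two textbook facts about forcing. Both are also used without proof in [8].

**Fact A** ([6, Corollary 26.8]). If $U$ is selective, then $\mathbb M_U$ has the Laver property, that is, its generic extensions have the Laver property over the ground model.

**Fact B** (see [1, §2], [5] and [13, Ch. VI, 2.10D]). Assume CH. Consider a countable support iteration of length $\omega_2$ whose iterands are forced to be proper and of size at most $\mathfrak c$. Let $V_\alpha$ be the extension after $\alpha$ steps. Then:

- Cardinals and cofinalities are preserved, and $V_\alpha\models\mathrm{CH}$ for $\alpha<\omega_2$.
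- If $\alpha\le\omega_2$ has uncountable cofinality, every real of $V_\alpha$ lies in some $V_\beta$ with $\beta<\alpha$.
- If every iterand is forced to have the Laver property, then $V_{\omega_2}$ has the Laver property over each $V_\alpha$.

The usual proof of Fact A uses pure decision. We make no other use of it.

**The model** [8]. Start from CH and iterate with countable support for $\omega_2$ steps. At stage $\alpha$, force with $\mathbb M_{U_\alpha}$ to add $\eta_\alpha$, where $U_\alpha$ is a selective ultrafilter of $V_\alpha$ containing $\eta_\beta$ for every $\beta<\alpha$. It follows that $U_\beta\subseteq U_\alpha$ and $\eta_\alpha\subseteq^*\eta_\beta$ for $\beta<\alpha$.

Such a $U_\alpha$ always exists. If $\operatorname{cf}\alpha\le\omega$, including $\alpha=0$ and successors, some infinite set in $V_\alpha$ is almost contained in every earlier $\eta_\beta$. By CH it belongs to a selective ultrafilter.

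If $\operatorname{cf}\alpha>\omega$, put $U_\alpha=\bigcup_{\beta<\alpha}U_\beta$. Every subset of $\omega$ in $V_\alpha$ lies in an earlier $V_\beta$, so $U_\alpha$ is an ultrafilter and $U_\alpha\cap V_\beta=U_\beta$. Every $\omega$-sequence of members of $U_\alpha$ in $V_\alpha$ also lies in an earlier $V_\beta$, where it is diagonalized by a member of $U_\beta$. So $U_\alpha$ is selective.

The last paragraph also applies to $\alpha=\omega_2$. Thus $U_{\omega_2}=\bigcup_{\alpha<\omega_2}U_\alpha$ is selective in $V_{\omega_2}$. This is the ultrafilter of the Theorem.

## 3. Thin sets map into the Mathias real

In this section, $U$ is any selective ultrafilter of a model $M$, and $\eta$ is $\mathbb M_U$-generic over $M$.

**Lemma 1.** Let $C\subseteq\omega$ be in $M[\eta]$. Suppose that $|C\cap\eta(i)|\le H(i)$ for all $i$, where $H:\omega\to\omega$ is in $M$. Then $f[C]\subseteq^*\eta$ for some nondecreasing finite-to-one $f:\omega\to\omega$ in $M$.

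*Proof.* Choose a name $\dot C$ for $C$ such that every condition forces $\dot C$ to be a subset of $\omega$ satisfying these bounds. (Modify any name to denote $\emptyset$ when this fails.) Steps 1–3 take place in $M$. For finite $s\subseteq\omega$, put
$$C_s=\{k:\text{some condition with stem } s \text{ forces } k\in\dot C\}.$$

**Step 1. Each $C_s$ is finite.**

Let $a\subseteq C_s$ be finite. Intersecting finitely many sets in $U$, we get one condition $(s,X)$ that forces $a\subseteq\dot C$, and we may assume $\min X>\max a$. This condition forces $\dot\eta(|s|)\in X$, and hence $a\subseteq\dot C\cap\dot\eta(|s|)$. So $|a|\le H(|s|)$.

**Step 2. If $k\notin C_s$, then $\{n>\max s: k\notin C_{s\cup\{n\}}\}\in U$.**

Otherwise $P=\{n>\max s:k\in C_{s\cup\{n\}}\}$ is in $U$. For $n\in P$, choose a condition $(s\cup\{n\},Z_n)$ forcing $k\in\dot C$. For $n\notin P$, let $Z_n=\omega$. Take $Z\in U$ with $Z\subseteq P$ that diagonalizes the sets $Z_n$.

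Every $(t,Y)\le(s,Z)$ with $t\ne s$ extends $(s\cup\{n\},Z_n)$ for $n=\min(t\setminus s)$. Such conditions are dense below $(s,Z)$. So $(s,Z)$ forces $k\in\dot C$, contradicting $k\notin C_s$.

**Step 3. Definition of $f$.**

By Step 1, there is a strictly increasing $b:\omega\to\omega$ such that $C_s\subseteq b(m)$ whenever $\max s\le m$. Applying Step 2 to finitely many pairs $(s,k)$, we see that
$$Y_m=\{n>m:\ C_{s\cup\{n\}}\cap b(m)\subseteq C_s\text{ for all } s\subseteq\{0,\dots,m\}\}$$
is in $U$. Let $X\in U$ diagonalize the sets $Y_m$, and define
$$f(k)=\min\{n\in X:k<b(n)\}.$$
This function is nondecreasing and finite-to-one. Moreover:

$$\text{If } \max s<n \text{ are both in } X \text{ and } k\in C_{s\cup\{n\}}\setminus C_s, \text{ then } f(k)=n.\tag{$*$}$$

Indeed, let $m$ be the predecessor of $n$ in $X$. Then $\max s\le m$ and $n\in Y_m$, so $k\ge b(m)$. Also $k<b(n)$ by the choice of $b$. Hence $f(k)=n$.

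**Step 4. $f[C]\subseteq^*\eta$.**

Let $s_i=\{\eta(0),\dots,\eta(i)\}$. Every $k\in C$ lies in some $C_{s_i}$, because some condition in the generic filter with nonempty stem forces $k\in\dot C$.

Fix $j$ such that $\eta(i)\in X$ for all $i\ge j$. Let $k\in C$ lie outside the finite set $C_{s_0}\cup\dots\cup C_{s_j}$, and let $i$ be least with $k\in C_{s_i}$. Then $i>j$. Applying $(*)$ with $s=s_{i-1}$ and $n=\eta(i)$ gives $f(k)=\eta(i)\in\eta$. ∎

**Lemma 2.** Let $N$ have the Laver property over $M[\eta]$. Let $A\subseteq\omega$ be in $N$, with $|A\cap\eta(i)|\le i$ for all $i$. Then $f[A]\subseteq^*\eta$ for some nondecreasing finite-to-one $f\in M$.

*Proof.* Apply the Laver property to $g(i)=A\cap\eta(i)$ and $K_i=\{a\subseteq\eta(i):|a|\le i\}$, obtaining $\langle S_i:i\in\omega\rangle\in M[\eta]$. Put
$$C=\Big\{k:\ k\in\bigcup S_i\text{ for every } i \text{ with } k<\eta(i)\Big\}.$$
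Then $C\in M[\eta]$ and $A\subseteq C$, and $|C\cap\eta(i)|\le|\bigcup S_i|\le i2^i$ for all $i$. Apply Lemma 1 to $C$. ∎

## 4. Rapid filters and Q-points

From now on we work in $V_{\omega_2}$ and write $U=U_{\omega_2}$.

*Proof of part 1.* Let $F$ be a rapid filter. For each $\alpha<\omega_2$, choose $A_\alpha\in F$ with $|A_\alpha\cap\eta_\alpha(i)|\le i$ for all $i$. By Facts A and B, $V_{\omega_2}$ has the Laver property over $V_{\alpha+1}=V_\alpha[\eta_\alpha]$. So Lemma 2 gives a nondecreasing finite-to-one $f_\alpha\in V_\alpha$ with
$$f_\alpha[A_\alpha]\subseteq^*\eta_\alpha.$$

If $\operatorname{cf}\alpha=\omega_1$, then $f_\alpha\in V_\beta$ for some $\beta<\alpha$. By Fodor's lemma, one $\beta$ works for $\aleph_2$ many $\alpha$. Since $V_\beta$ has only $\aleph_1$ reals, there is a single $f$ such that $f_\alpha=f$ for unboundedly many $\alpha<\omega_2$.

Given $X\in U$, take such an $\alpha$ large enough that $X\in U_\alpha$. Then $f[A_\alpha]\subseteq^*\eta_\alpha\subseteq^*X$. As $f$ is finite-to-one, $A_\alpha\subseteq^*f^{-1}[X]$, so $X\in f(F)$. Thus $U\subseteq f(F)$, and equality holds because $U$ is an ultrafilter. ∎

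*Proof of part 2.* Being selective, $U$ is a Q-point. Let $E$ be any Q-point. It is rapid, so $f(E)=U$ for some nondecreasing finite-to-one $f$. The nonempty fibres of $f$ partition $\omega$ into finite intervals, so $f$ is injective on some $A\in E$.

Split $A$ into two infinite pieces, and let $B$ be the piece in $E$. Both $B$ and $f[B]$ have infinite complement, so $f{\restriction}B$ extends to a permutation $\sigma$ of $\omega$. Then $\sigma(E)=f(E)=U$. ∎

## 5. Near-coherence classes

Fix $\pi:\omega\to\omega$ in the ground model that takes every value infinitely often. For $\alpha<\omega_2$, define $h_\alpha\in V_{\alpha+1}$ by
$$h_\alpha(k)=\pi(|\eta_\alpha\cap k|).$$

**Lemma 3.** On every infinite $Z\subseteq\omega$ in $V_\alpha$, the function $h_\alpha$ takes every value infinitely often.

*Proof.* Let $(s,X)\in\mathbb M_{U_\alpha}$ and $n,l\in\omega$. Add finitely many elements of $X$ to $s$ to get a set $t$ with $\pi(|t|)=n$. Choose $k\in Z$ above $l$ and $\max t$. Then $(t,X\setminus(k+1))$ extends $(s,X)$ and forces $h_\alpha(k)=n$. The lemma follows by genericity. ∎

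*Proof of part 3.* By Fact B there are at most $\aleph_2$ finite-to-one maps $f:\omega\to\omega$, and each lies in some $V_\alpha$ with $\alpha<\omega_2$. So we can assign to them distinct ordinals $\alpha(f)<\omega_2$ with $f\in V_{\alpha(f)}$. Put
$$g_f=h_{\alpha(f)}\circ f\in V_{\alpha(f)+1}.$$
If $Z\subseteq\omega$ is infinite and lies in $V_{\alpha(f)}$, the same holds for $f[Z]$. By Lemma 3, $g_f$ therefore takes every value infinitely often on $Z$.

It follows that for every $n$ and all distinct finite-to-one $f_1,\dots,f_r$, the set
$$\{k: g_{f_1}(k)=\dots=g_{f_r}(k)=n\}$$
is infinite. To see this, order the maps so that $\alpha(f_1)<\dots<\alpha(f_r)$ and use induction on $r$. The set $Z$ given by the first $r-1$ maps (with $Z=\omega$ if $r=1$) is infinite and lies in $V_{\alpha(f_r)}$, so $g_{f_r}$ takes the value $n$ infinitely often on it.

Now let $W$ be any ultrafilter, and consider the family
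$$\{g_f^{-1}[Y]:\ f\text{ finite-to-one},\ Y\in W\}.$$
Any finitely many of its members have infinite intersection: apply the previous paragraph to an $n$ lying in all the sets $Y$ involved. So the family extends to a nonprincipal ultrafilter $E_W$, and $g_f(E_W)=W$ for every finite-to-one $f$.

If $f(E_W)=f(E_{W'})$ for some finite-to-one $f$, then applying $h_{\alpha(f)}$ to both sides gives
$$W=g_f(E_W)=g_f(E_{W'})=W'.$$
So there are as many near-coherence classes as there are ultrafilters. By Pospíšil's theorem [12], that number is $2^{\mathfrak c}$. ∎

## References

1. U. Abraham, *Proper forcing*, in: Handbook of Set Theory, Springer, 2010, 333–394.
2. T. Banakh and A. Blass, *The number of near-coherence classes of ultrafilters is either finite or $2^{\mathfrak c}$*, in: Set Theory, Trends in Mathematics, Birkhäuser, 2006, 257–273.
3. J. E. Baumgartner and P. Dordal, *Adjoining dominating functions*, J. Symbolic Logic 50 (1985), 94–101.
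4. A. Blass, *Near coherence of filters. I. Cofinal equivalence of models of arithmetic*, Notre Dame J. Formal Logic 27 (1986), 579–591.
5. M. Goldstern, *Tools for your forcing construction*, in: Set Theory of the Reals, Israel Math. Conf. Proc. 6, 1993, 305–360.
6. L. Halbeisen, *Combinatorial Set Theory*, 2nd ed., Springer, 2017.
7. L. Halbeisen, S. Horvath and T. Özalp, *There may be exactly $n$ Q-points*, arXiv:2507.15123.
8. L. Halbeisen, S. Horvath and S. Shelah, *A unique Q-point and infinitely many near-coherence classes of ultrafilters*, arXiv:2505.17960.
9. H. Mildenberger, *Exactly two and exactly three near-coherence classes*, J. Math. Log. 24 (2024).
10. A. W. Miller, *There are no Q-points in Laver's model for the Borel conjecture*, Proc. Amer. Math. Soc. 78 (1980), 103–106.
11. J. Pawlikowski and W. Stadnicki, *Mathias forcing and ultrafilters*, Arch. Math. Logic 55 (2016), 857–865.
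12. B. Pospíšil, *Remark on bicompact spaces*, Ann. of Math. 38 (1937), 845–846.
13. S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.
14. S. Shelah and O. Spinas, *The distributivity numbers of $\mathcal P(\omega)/\mathrm{fin}$ and its square*, Trans. Amer. Math. Soc. 352 (2000), 2023–2047.
15. B.-Z. Weltsch, *Mathias forcing and hyperfiniteness*, arXiv:2612.07318.
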